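# From a Giant Vortex to the Laughlin State for Any Atom Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of up to ten atoms suggest that a rotating ring condensate can be turned into the bosonic $\nu=1/2$ Laughlin state at fixed angular momentum. We give a protocol that achieves this for every atom number $N$, with a proof. Its central step is a linear sweep of the one-dimensional scattering length of the ring, which we solve exactly. The sweep maps the giant vortex onto the occupation pattern $1010\ldots1$ that underlies the Laughlin state. The success probability is $(1-e^{-g})^{N-1}+O(e^{-g})$ uniformly in $N$, where $g$ is the inverse sweep rate. Moving the atoms into a harmonic trap completes the preparation, in a total time $N^{5/4}$ up to logarithms at fixed ring radius and interaction strength. We also prove that adiabatic removal of a central plug, as originally proposed, takes at least a time of order $N^{3/2}$.

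---

Roncaglia, Rizzi and Dalibard [1] proposed to reach the Laughlin state [2] by loading the required angular momentum into a giant vortex and then removing the plug beam that creates the ring. Their evidence was exact diagonalization for $N\le10$, from which they extrapolated a time proportional to $N$. Other number-conserving ramps [3] and a recent scheme that pumps atoms from a condensate [4] have also been assessed numerically, for a few atoms. We know of no proof that the ring route works for large $N$.

Our starting point is a property of the one-dimensional Bose gas [5]. Let its coupling rise from $0$ to $+\infty$, jump to $-\infty$ and return to $0$. Yonezawa, Tanaka and Cheon showed that continuing the ground state along this cycle ends in an excited free state [6]. The cycle has been realized [7] and described hydrodynamically [8]. However, its attractive half follows a highly excited level among bound states, so no gap controls the allowed speed. Couplings proportional to $1/t$ are known to preserve integrability in pairing and fermionic models [9]. We use this time dependence to obtain the success probability at finite speed for all $N$, which is our main new result.

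The protocol has three steps. (i) The atoms start in a giant vortex with $\ell=N-1$ quanta each, as in [1]. (ii) One interaction cycle places one atom in each of the angular momenta $0,2,\ldots,2N-2$. (iii) These atoms are moved in increasing order into a harmonic trap. The last step adapts earlier proposals for growing Laughlin states particle by particle [4,10]. Here it needs neither a reservoir nor a supply of angular momentum.

## Single particle physics

We use two coaxial traps that hold different internal states, and set $\hbar=1$. Atoms in different traps do not collide.

The *disc* is a two-dimensional harmonic trap restricted to the lowest Landau level (LLL). Its orbitals $z^me^{-|z|^2/2}/\sqrt{\pi m!}$ have annihilation operators $d_m$. The *ring* is one-dimensional, with radius $R$. Its orbitals $e^{im\theta}$ have annihilation operators $b_m$, and its unit of time is $t_R=M_{\rm at}R^2$, where $M_{\rm at}$ is the atomic mass.

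A Raman transition without orbital angular momentum couples $b_m$ to $d_m$. The ring spectrum is quadratic in $m$ and the disc spectrum is linear, so the Raman frequency can select one value of $m$. We model this coupling by its rotating-wave form in the interaction picture,
$$
\mathcal H_m=J\,(d_m^\dagger b_m+b_m^\dagger d_m)+\Delta\, b_m^\dagger b_m . \tag{1}
$$

## Many-body physics

In units of $1/t_R$, the ring Hamiltonian is
$$
\mathcal H_{\rm ring}=-\tfrac12\sum_i\partial_{\theta_i}^2+c\sum_{i<j}\delta(\theta_i-\theta_j),\qquad c=-2R/a_{\rm 1D}. \tag{2}
$$
The scattering length $a_{\rm 1D}$ can be tuned through zero at a confinement-induced resonance [11]. The giant vortex and the root state [12] are
$$
\Phi_{\rm v}=\frac{(b_\ell^\dagger)^N}{\sqrt{N!}}|0\rangle,\qquad \Phi_{\rm r}=b_0^\dagger b_2^\dagger\cdots b_{2N-2}^\dagger|0\rangle .
$$
Both have the Laughlin angular momentum $L=N(N-1)$.

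In the disc, a contact interaction of strength $c_2$ equals $V_0h$, with $V_0=c_2/2\pi$ in trap units and
$$
h=\sum_MB_M^\dagger B_M,\qquad B_M=2^{-(M+1)/2}\sum_m\binom Mm^{1/2}d_md_{M-m}.
$$
The operator $h$ counts pairs with zero relative angular momentum. Its zero modes are the polynomials divisible by $\prod_{i<j}(z_i-z_j)^2$. For $n$ atoms, the unique zero mode of lowest angular momentum is the normalized Laughlin state $\Psi_n$.

Step (iii) uses two auxiliary estimates, both proved in Methods:
$$
h^2\ge\gamma h,\qquad \gamma=\tfrac1{60}, \tag{3}
$$
$$
d_{2j}\Psi_{j+1}=\sqrt{p_j}\,\Psi_j,\qquad p_j\ge\frac1{C\sqrt{j+1}} . \tag{4}
$$
Throughout, $C$ denotes a positive absolute constant that may change from line to line. Inequality (3) is a bosonic counterpart of recent fermionic gap theorems [13], and we follow their method of symmetry-averaged squares. The exponent in (4) is the one predicted by Wen's edge theory [14].

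## Adiabatic evolution

We measure errors by the angle $\arccos|\langle u,v\rangle|$ between unit vectors. In step (ii), $a_{\rm 1D}$ varies linearly in time:
$$
c(t)=-g/t,\qquad -T\le t\le T . \tag{5}
$$
The passage through $c=\pm\infty$ is defined by skipping an interval $|t|<t_c$. Our bounds hold in the limit $t_c\to0$.

**Theorem 1.** *Let $N\ge2$, $g\ge1$, $\tau=e^{-g}$ and*
$$
D=\prod_{n=1}^N\frac{1-\tau^{2n-1}}{1-\tau}.
$$
*If the sweep (5) starts from $\Phi_{\rm v}$, the angle $\Theta$ between the final state and $\Phi_{\rm r}$ obeys*
$$
\big|\Theta-\arccos D^{-1/2}\big|\le2\tau+\frac{CgN\ln N}{T}. \tag{6}
$$

For a long sweep this is a many-body Landau–Zener law,
$$
\cos^2\Theta=(1-e^{-g})^{N-1}+O(e^{-g}),
$$
with an error uniform in $N$. At $g=\ln N+x$ the fidelity tends to $\exp(-e^{-x})$ as $N\to\infty$. A sweep rate that decreases like $1/\ln N$ is therefore both necessary and sufficient.

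After the sweep we set $c=0$. For $j=0,\ldots,N-1$ we then apply (1) with $m=2j$ and move $\Delta$ through resonance. Each passage converts $b_{2j}^\dagger\Psi_j$ into $\Psi_{j+1}$.

**Theorem 2.** *For every $N\ge2$ and $0<\varepsilon\le1/2$, the sweep followed by these passages takes $\Phi_{\rm v}$ to within an angle $\varepsilon$ of $\Psi_N$, in a time at most*
$$
C\left[t_R\,\frac{N\ln^2(N/\varepsilon)}{\varepsilon}+\frac{N^{5/4}\ln^6(N/\varepsilon)}{V_0}\right]. \tag{7}
$$
*The total atom number and angular momentum are conserved throughout.*

For comparison, the plug ramp of [1] has the LLL Hamiltonian $V_0h+\alpha(t)U$, with $U=\sum_ie^{-2|z_i|^2/\ell}$. Even a weak form of adiabaticity limits its speed.

**Theorem 3.** *There is a constant $\alpha_0$ such that the following holds for large $N$, in the sector of angular momentum $L$. Let $\alpha(t)\ge0$ be continuous, start above $\alpha_0V_0$ and end at zero. Suppose that the mean energy never exceeds the instantaneous ground energy by more than $NV_0$, and that the final state is within an angle $1/200$ of $\Psi_N$. Then the ramp lasts at least $N/(CV_0)$.*

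Keeping the dense initial ring in the LLL requires $V_0\propto N^{-1/2}$ [1]. The plug ramp therefore needs at least a time of order $N^{3/2}$, and the linear trend seen for $N\le10$ cannot continue. In our protocol the disc stays near zero modes of bounded density, so this restriction on $V_0$ does not arise.

These results concern the models defined above. Our protocol needs more control than that of [1]: a tunable scattering length, a second internal state and calibrated Raman frequencies. We do not estimate losses, trap defects or corrections to (1). The ring is one-dimensional only if its transverse level spacing is well above $N^2/t_R$. If one relaxes this requirement by taking $R^2\propto N$, the first term of (7) grows as $N^2$ up to logarithms. The preparation is then still polynomial, but the advantage over the bound of Theorem 3 is lost.

## Detection

The fidelity of step (ii) is the probability of finding one atom in each of the modes $0,2,\ldots,2N-2$. A measurement that resolves atoms and angular momenta can thus test (6) in the ring alone.

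At the end, $\Psi_N$ is the only zero mode of the disc with $N$ atoms and angular momentum $L$. In that sector (3) gives $1-|\langle\Psi_N,\psi\rangle|^2\le60\langle h\rangle$. The photoassociation signal discussed in [1], which is proportional to $\langle h\rangle$, therefore bounds the infidelity at any $N$.

## Methods

**Exact solution of the sweep.** After a Galilean boost by $\ell$, the state $\Phi_{\rm v}$ is constant and $\Phi_{\rm r}$ has momenta $\kappa_j=2j-N-1$. With the measure $d^N\theta/[(2\pi)^NN!]$ on the torus, $\Phi_{\rm v}=\sqrt{N!}$ and $\Phi_{\rm r}=\sum_ke^{ik\cdot\theta}$, where $k$ runs over the permutations of $\kappa$.

A bosonic wave function is a function on $\theta_1\le\dots\le\theta_N\le\theta_1+2\pi$ that is invariant under $\theta\mapsto(\theta_2,\ldots,\theta_N,\theta_1+2\pi)$. For the sweep (5) it must solve the free Schrödinger equation, with
$$
[t(\partial_{i+1}-\partial_i)+g]\psi=0\quad\text{at }\theta_{i+1}=\theta_i . \tag{8}
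$$
Put $\eta=g/2\pi$ and $w=e^{2\pi iu}$, and define the entire function
$$
f(u)=\frac{4\pi\sqrt\tau\,\sin\pi u}{\Gamma(u-i\eta)\Gamma(1-u-i\eta)}=(1-w^{-1})(1-\tau w)\frac{\Gamma(u+i\eta)}{\Gamma(u-i\eta)} . \tag{9}
$$
The first form shows that $f(1-u)=f(u)$ and that $(u+i\eta)f(u)$ is odd. With $\xi$ a standard Gaussian vector in $\mathbb R^N$, set
$$
\varphi(y)=\prod_{i<j}f\Big(\frac{y_j-y_i}{2\pi}\Big),\qquad \psi(\theta,t)=\mathbb E\,\varphi(\theta+\sqrt{it}\,\xi). \tag{10}
$$
Since $f(u)=O(\exp|u|^{5/4})$, the function $\psi$ is entire in $t$, of order at most $5/3$. It solves the free equation, and $f(1-u)=f(u)$ gives the cyclic invariance.

Write $y=\theta+\sqrt{it}\,\xi$. Gaussian integration by parts gives $it\,\partial_i\psi=\mathbb E[(y_i-\theta_i)\varphi]$. Hence $i$ times the left side of (8) equals $\mathbb E[(y_{i+1}-y_i+ig)\varphi]$. This vanishes, because the integrand is odd under $y_i\leftrightarrow y_{i+1}$. Thus (10) is an exact solution, continuous through $t=0$.

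Let $[n]=(1-\tau^n)/(1-\tau)$ and $[N]!=[1]\cdots[N]$. We use two known constant-term identities [15]:
$$
{\rm CT}\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)\Big(1-\tau\frac{x_i}{x_j}\Big)=N!\,D,\qquad
{\rm CT}\prod_{i<j}\Big(1-\frac{x_i}{x_j}\Big)\Big(1-\tau\frac{x_j}{x_i}\Big)=[N]! . \tag{11}
$$
The Gamma ratio in (9) has modulus one for real $u$. Evaluating the conserved norm at $t=0$ therefore gives $\|\psi\|^2=D$.

**Ends of the sweep.** Let $\Phi_c$ be a differentiable family of normalized eigenstates of (2), with energy $E(c)$. By Duhamel's formula, the evolution follows $e^{-i\int E\,dt}\Phi_{c(t)}$ with an error at most the length $\int\|\partial_c\Phi_c\|\,|dc|$. We bound this length for the families that start at $\Phi_{\rm v}$ and $\Phi_{\rm r}$. Let $\sigma(\theta)=\frac12-\frac\theta{2\pi}$ on $(0,2\pi)$, extended periodically.

*Condensate.* Write (2) as $H_0+cV$, and put $v=L/4\pi$ and $F_i=\sum_{j\ne i}\sigma(\theta_i-\theta_j)$. Then $\nabla\cdot F=2(V-v)$. Expanding $\|(\nabla-2cF)\chi\|^2\ge0$ gives
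$$
\tfrac12H_0+c(V-v)\ge-c^2|F|^2 .
$$
At fixed $\theta_i$, split $F_i$ into terms that take an atom out of the zero mode, return one to it, or act within the other modes. There is no further term, because $\sigma$ has mean zero. Each of the three maps $\chi$ to a vector of norm at most $\frac12\sqrt N\|(1+N_+)^{1/2}\chi\|$, where $N_+\le2H_0$ counts excited atoms. Hence $|F|^2\le CN^2(1+H_0)$. For small $Nc\ge0$ we obtain
$$
H_0+cV\ge cv+\tfrac14H_0-CN^2c^2 .
$$
Since $E(c)\le cv$, the ground state has a gap of at least $1/16$. Concavity gives $E'(c)\ge[E(2c)-E(c)]/c\ge v-CN^2c$, while $E'(0)=v$. Second-order perturbation theory gives $\|\partial_c\Phi_c\|^2\le-8E''(c)$. By the Cauchy–Schwarz inequality, the length from $0$ to $c$ is at most $CNc$.

*Root state.* The Bethe equations and the unnormalized eigenfunction [5] can be written
$$
k_i=\kappa_i+\frac1\pi\sum_{j\ne i}\vartheta_{ij},\qquad \vartheta_{ij}=\arctan\frac c{k_i-k_j},
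$$
$$
\tilde\Phi_c=\sum_{\text{permutations of }\theta}\exp\Big[i\kappa\cdot\theta-2i\sum_{i<j}\vartheta_{ij}\,\sigma(\theta_i-\theta_j)\Big].
$$
Take complex $c$ with $|c|\le c_1=1/(CN\ln N)$. On the polydisc $|k_i-\kappa_i|\le\frac12$ we have $|k_i-k_j|\ge|i-j|$, so the equations define a contraction. Their solution is analytic in $c$, with $\sum_{i<j}|\vartheta_{ij}|\le\frac18$. The energy is $E_{\rm r}+cL/2\pi+O(c^2)$, where $E_{\rm r}=|\kappa|^2/2$.

Expand the exponential in the $\vartheta_{ij}$. A term of order $n$ multiplies $e^{i\kappa\cdot\theta}$ by a function of $r\le2n$ variables that is bounded by one. After symmetrization, it is an $r$-atom creation operator acting on a Fock state with occupations at most one. On the vacuum its norm would be at most $\sqrt{r!}$. The occupied modes increase this by at most $2^{r/2}$, since $(m+1)!\le2^mm!$.

As $\sqrt{2^rr!}\le4^nn!$, order $n$ contributes at most $(4\sum|\vartheta_{ij}|)^n\le2^{-n}$. Thus $\|\tilde\Phi_c-\Phi_{\rm r}\|\le1$. For $|c|\le c_1/2$, Schwarz's lemma and Cauchy's estimate give $\|\tilde\Phi_c\|\ge\frac12$ and $\|\partial_c\tilde\Phi_c\|\le2/c_1$. The length from $0$ to $c$ is at most $C|c|N\ln N$.

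**Transition amplitudes.** Define
$$
\mathcal A_+(t)=e^{iE_{\rm r}t}(1+t)^{-i\eta L}\langle\Phi_{\rm r},\psi(t)\rangle,\qquad
\mathcal A_-(t)=(1-t)^{-i\eta L/2}\langle\Phi_{\rm v},\psi(t)\rangle .
$$
The prefactors cancel the divergent dynamical phases. By the length bounds, $\mathcal A_\pm$ therefore has a limit as $t\to\pm\infty$.

We compute these limits in imaginary time, using the Phragmén–Lindelöf theorem [16]: if a function is analytic and of order below two in a closed quadrant, and has finite limits along both edges, then the two limits agree. We apply it to $\mathcal A_+$ in the first quadrant and to $\mathcal A_-$ in the third.

For $t=is$, the argument of $\varphi$ is $\theta+iY$ with $Y=\sqrt s\,\xi$. For bounded ${\rm Re}\,u$ and ${\rm Im}\,u\to\pm\infty$, Stirling's formula gives
$$
f(u)=-\sqrt\tau\,|{\rm Im}\,u|^{2i\eta}\,w^{\mp1}[1+o(1)] .
$$
Each ordering of $Y$ defines a permutation $k_i=\sum_j{\rm sgn}(Y_i-Y_j)$ of $\kappa$. In that region, $\varphi$ is $e^{k\cdot Y-ik\cdot\theta}$ times a bounded function. The factor $e^{k\cdot Y}$ shifts the mean of the Gaussian to $sk$ and contributes $e^{sE_{\rm r}}$. Dominated convergence gives, up to a constant phase,
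$$
\psi(\theta,is)=\tau^{L/4}s^{i\eta L}e^{sE_{\rm r}}[\Phi_{\rm r}(\theta)+o(1)] .
$$
Since $|(1+is)^{-i\eta L}|\to\tau^{-L/4}$, we find $|\mathcal A_+(+\infty)|=1$.

For $t=-is$, the argument $\theta+\sqrt s\,\xi$ is real. In each ordering of $\xi$, the function $\varphi$ is asymptotic to a trigonometric polynomial times $\prod_{i<j}|\sqrt s(\xi_i-\xi_j)/2\pi|^{2i\eta}$. By (11) the polynomial has constant term $[N]!$, and the Riemann–Lebesgue lemma removes its other terms. Mehta's integral [17] states that
$$
\mathbb E\prod_{i<j}|\xi_i-\xi_j|^{2i\eta}=\prod_{n=1}^N\frac{\Gamma(1+in\eta)}{\Gamma(1+i\eta)} .
$$
Its squared modulus is $N!\,\tau^{L/4}/[N]!$, because $|\Gamma(1+ix)|^2=\pi x/\sinh\pi x$. We also have $\langle\Phi_{\rm v},1\rangle=1/\sqrt{N!}$ and $|(1+is)^{-i\eta L/2}|^2\to\tau^{-L/4}$. Hence $|\mathcal A_-(-\infty)|^2=[N]!$.

The normalized solution thus ends at the angle $\arccos D^{-1/2}$ from $\Phi_{\rm r}$. Its initial fidelity with $\Phi_{\rm v}$ is
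$$
\frac{[N]!}D=\prod_{n=2}^N\frac{1-\tau^n}{1-\tau^{2n-1}}\ge1-\frac{\tau^2}{1-\tau},
$$
which corresponds to an angle at most $2\tau$ when $g\ge1$.

Replacing $\pm\infty$ by $\pm T$ changes these angles by at most $CgN\ln N/T$. Here we may assume that this quantity is small, since (6) is otherwise trivial. The evolution preserves angles, so the triangle inequality proves Theorem 1.

**Laughlin gap.** Take a disc state $\psi$ with definite atom number and angular momentum, and with $\langle h\rangle>0$. The normalized vector proportional to $\sum_M|M\rangle\otimes B_M\psi$ describes a marked pair and the remaining spectators. Let $\bar h\ge0$ be the mean value of $h$ among the spectators.

The pair coordinate $p$ and a spectator coordinate $z$ combine into a center of mass $(\sqrt2p+z)/\sqrt3$ and a relative coordinate $(\sqrt2z-p)/\sqrt3$. Let $q_l\ge0$ be the mean number of spectators with $l$ relative quanta. We have $q_1=0$, because no symmetric polynomial of three variables is linear in their differences.

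In $h^2$, two pairs coincide, share one atom, or are disjoint. The unit vectors $(1,1,-2)/\sqrt6$ and $(1,-2,1)/\sqrt6$ have scalar product $-\frac12$, so
$$
\frac{\langle h^2\rangle}{\langle h\rangle}=1+2\sum_l(-\tfrac12)^lq_l+\bar h . \tag{12}
$$
We constrain the $q_l$ by averaging over magnetic translations $w$ with the measure $2\,d^2w/\pi$. This average sends $|M\rangle\langle M|$ to the identity on the pair. It sends an operator on the pair and one spectator to $\frac23$ of its partial trace over their center of mass.

*First constraint.* The occupation $n_w$ of the coherent orbital at $w$ obeys
$$
n_w\le1+\tfrac12n_w(n_w-1)\le1+h . \tag{13}
$$
Averaging $|M\rangle\langle M|\otimes n_0$ therefore gives
$$
\sum_l\binom Ml\frac{2^{M-l}}{3^M}\,q_l\le\tfrac32(1+\bar h).
$$
We use this for $M=11$, and for a random $M$ with generating function $(4-3x)^{-12}$:
$$
\sum_l\binom{11}l\frac{q_l}{2^l}\le(\tfrac32)^{12}(1+\bar h),\qquad
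\sum_l\binom{l+11}{11}\frac{q_l}{2^l}\le6144\,(1+\bar h). \tag{14}
$$

*Second constraint.* Let
$$
R_k=\sum_M\binom{M+k}k^{1/2}2^{-(M+k+1)/2}\,d_{M+k}^\dagger B_M ,
$$
whose squared coefficients sum to one. In the average of $\|R_k\psi\|^2/\langle h\rangle$, the commutator of $d$ and $d^\dagger$ contributes $1$. The rest comes from an operator $X_k$ on the pair and one spectator.

For small $x$, the Bargmann kernel of $\sum_kx^kX_k$ is $\frac12\exp[(p\bar z'+z\bar p')/\sqrt2+xz\bar z'/2]$. In center-of-mass and relative coordinates, the exponent has diagonal coefficients $(4+x)/6$ and $(x-2)/3$, and off-diagonal coefficient $(1+x)/(3\sqrt2)$. A Gaussian integral then shows that the averaged operator has eigenvalues $(x-\frac12)^l/(1-\frac x2)^{l+1}$. Taking the coefficient of $x^k$ gives
$$
\sum_l(-\tfrac12)^l\mu_k(l)\,q_l\ge-2^k,\qquad \mu_k(l)=\sum_n(-3)^n\binom kn\binom ln . \tag{15}
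$$

*Combination.* Put $A=170\mu_2+50\mu_3+9\mu_4+\mu_5-4000$, that is,
$$
A(l)=-3770-1593\,l+3456\tbinom l2-2592\tbinom l3+1134\tbinom l4-243\tbinom l5 .
$$
We claim that for all $l\ne1$,
$$
(-1)^lA(l)\le5\binom{11}l+\frac1{100}\binom{l+11}{11}. \tag{16}
$$
For $l=0,2,5,7,9,11,13$, the values of $A$ are $-3770,-3500,2332,1522,847,3061,1846$, so the left side is negative. The other cases below $14$ are:

| $l$ | 3 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| Left side | 773 | 1360 | 2224 | 874 | 1684 | 3844 |
| Right side, rounded down | 828 | 1663 | 2433 | 1580 | 3582 | 13520 |

For $l=14+n$, the coefficients of $-A$ in the basis $\binom ni$, $i=0,\ldots,5$, are $6416$, $19548$, $18090$, $8829$, $2268$ and $243$. Each is below the corresponding coefficient $\binom{25}{11-i}/100$ of the right side. This proves (16).

Multiply (16) by $2^{-l}q_l/2000$ and sum over $l$. By (14) and (15),
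$$
2\sum_l(-\tfrac12)^lq_l\ge-0.628-0.3551\,(1+\bar h).
$$
The ratio (12) is therefore at least $0.0169>1/60$, which proves (3).

**Outermost orbital.** Put $n=j+1\ge2$; the case $p_0=1$ is immediate. Let $Z_n$ be the integral of $\prod_{i<k}|z_i-z_k|^4$ against $\prod_ie^{-|z_i|^2}d^2z_i/\pi$. Extracting the highest power of $z_n$ from $\Psi_n$ gives the identity in (4), with
$$
p_j=n\,(2n-2)!\,Z_{n-1}/Z_n .
$$
Expectations below refer to $|\Psi_n|^2$. Let $\varrho$ be the density of $w=z_n$ with respect to $d^2w/\pi$, and put $t_i=|z_i-w|^2$. For every $w$,
$$
Z_{n-1}/Z_n=\varrho(w)\,e^{|w|^2}\,\mathbb E\Big[\prod_{i<n}t_i^{-2}\,\Big|\,w\Big].
$$
Expand the conditional state in orbitals centered at $w$. Their indices satisfy $m_i\ge2$. As in Kostlan's argument [18], angular integration makes the $t_i$ a mixture of independent Gamma variables with shapes $m_i+1$. For one such variable, the digamma bound $\Gamma'(m)/\Gamma(m)\ge\ln(m-\frac12)$ gives
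$$
\ln\mathbb E\,t^{-2}=-\ln[m(m-1)]\ge-2\,\mathbb E\ln t+2\,\mathbb E\,t^{-1}.
$$
Jensen's inequality over the mixture, followed by an average over $w$, yields
$$
\ln\frac{Z_{n-1}}{Z_n}\ge\mathbb E\ln\varrho+\mathbb E|w|^2-\frac8n\,\mathbb E\sum_{i<k}\ln|z_i-z_k|+\frac2n\,\mathbb E\sum_{i\ne k}|z_i-z_k|^{-2}. \tag{17}
$$
The angular momentum fixes $\mathbb E|w|^2=n$. Since a Gaussian maximizes entropy, $\mathbb E\ln\varrho\ge-1-\ln n$.

For the third term we use Onsager's smearing argument. Spread each point over a unit circle, and subtract a uniform disc of charge $n$ and radius $r_0=\sqrt{2n}$. The resulting neutral charge has nonnegative electrostatic energy. The disc has logarithmic potential at most $n(\ln r_0-\frac12)+|z|^2/4$ and logarithmic self-integral $n^2(\ln r_0-\frac14)$. Hence
$$
4\sum_{i<k}\ln|z_i-z_k|\le n^2\ln2n-\tfrac32n^2+\sum_i|z_i|^2+n .
$$

For the last term, let $\rho_s(x)=\frac{2s}\pi\sum_ie^{-2s|x-z_i|^2}$ with $1/n\le s\le1$. Only orbitals $m\le2n-2$ are occupied, so $\mathbb E(|z_i|-r_0)_+^2\le1$. By Chebyshev's inequality, the mean fraction of $\rho_s$ outside radius $r_0+a$ is at most $3/(sa^2)$. Take $a=r_0(sn)^{-1/3}$ and apply Cauchy–Schwarz inside that radius:
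$$
\mathbb E\sum_{i,k}e^{-s|z_i-z_k|^2}=\frac\pi s\,\mathbb E\!\int\rho_s^2\ge\frac n{2s}\big[1-C(sn)^{-1/3}\big].
$$
Removing the terms $i=k$ and integrating over $s$ gives $\mathbb E\sum_{i\ne k}|z_i-z_k|^{-2}\ge\frac n2\ln n-Cn$.

Inserting these bounds in (17) gives $\ln(Z_{n-1}/Z_n)\ge2n-2n\ln2n-C$. Stirling's formula then proves (4).

**Transfer to the disc.** Set $V_0=1$ and consider step $j$, with $m=2j$. The disc and the mode $b_m$ share $j+1$ atoms and angular momentum $j(j+1)$, which is a finite-dimensional sector. If $b_m$ holds $r$ atoms, the disc falls short of its Laughlin angular momentum by $r(r-1)$. The kernel of $h$ is therefore spanned by $\phi_{\rm i}=b_m^\dagger\Psi_j$ and $\phi_{\rm f}=\Psi_{j+1}$. By (4), $\mathcal H_m\phi_{\rm f}=J\sqrt{p_j}\,\phi_{\rm i}$.

The number $\hat n=d_m^\dagger d_m+b_m^\dagger b_m$ commutes with $\mathcal H_m$ and is at most one on this kernel. We first study the truncated Hamiltonian $H_K=h+\mathcal H_m1_{\hat n\le K}$ along the path
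$$
(J,\Delta):\ (0,-\delta)\to(\delta,-\delta)\to(\delta,\delta)\to(0,\delta),\qquad\delta=1/(CK).
$$
For large $C$, the norm $\|H_K-h\|$ is a small fraction of $\gamma$. The ground state is $\phi_{\rm i}$ at the start and $\phi_{\rm f}$ at the end.

*Gap along the path.* Let $e$ be the lowest eigenvalue of $H_K$ compressed to $\phi_{\rm f}^\perp$. By (3), its eigenvector has weight at least $\frac12$ on $\phi_{\rm i}$, so $\partial_\Delta e\ge\frac12$. Moreover $\Delta-2J^2/\gamma\le e\le\Delta$. On the middle leg, $e$ thus vanishes at a single point $\Delta_0$.

The compression of $H_K$ to $\phi_{\rm i}^\perp$ is nonnegative. By the min–max principle, the second eigenvalue of $H_K$ is at least $\max(0,e)$. A trial state combining $\phi_{\rm f}$ with the eigenvector of $e$ bounds the ground energy by $E_0\le e/2-J\sqrt{p_j/2}$. The gap is therefore at least
$$
G=\delta/4\ \text{ on the outer legs},\qquad G=\big(|\Delta-\Delta_0|+\delta\sqrt{p_j}\big)/4\ \text{ on the middle leg}.
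$$
Cut the path into segments of length $G/(CK)$. There are $O(K\ln N)$ of them, and
$$
\sum_{\rm segments}G^{-1}\le CK^2/\sqrt{p_j}. \tag{18}
$$
Parametrize a segment by $x\in[0,1]$. The ground state $u_0$ and the reduced resolvent $\mathcal R$ are analytic for $|x|\le3$, with $\|u_0\|\le C$ and $\|\mathcal R\|\le C/G$. As $H_K$ is a symmetric matrix, we normalize $u_0$ by the bilinear product $(u_0,u_0)=1$.

*Large occupations.* These bounds also hold in the norm $\|S\,\cdot\,\|$, where $S=e^{\beta\sqrt{\hat n}}$ and $\beta$ is a small constant. We use the Combes–Thomas method [19]. The term $d_md_k$ of $B_{m+k}$ has squared coefficient at most $w_{mk}=2^{1-m-k}\binom{m+k}m$. Conjugation by $S$ changes it by a relative amount at most $C\beta/\sqrt{\hat n}$. Hence
$$
\sum_M\|(S^{\pm1}B_MS^{\mp1}-B_M)\chi\|^2\le C\beta^2\sum_kw_{mk}\|d_k\chi\|^2\le C\beta^2\langle\chi,(1+h)\chi\rangle .
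$$
The last step is (13), because $\frac14\sum_kw_{mk}d_k^\dagger d_k$ is the average of $n_w$ over the density of orbital $m$.

A Neumann series now gives $\|S(H_K-\zeta)^{-1}S^{-1}\|\le C$ on the circle $|\zeta|=\gamma/2$. The spectral projector $P$ on the two low states thus has bounded weighted norm. Every vector $v$ in its range equals $P\phi$ with $\phi\in\ker h$ and $\|\phi\|\le2\|v\|$, so $\|Sv\|\le C\|v\|$. This controls $u_0$ and $\mathcal RP$. The remaining part is
$$
\mathcal R(1-P)=\frac1{2\pi i}\oint(H_K-\zeta)^{-1}\frac{d\zeta}{\zeta-E_0},
$$
whose weighted norm is also bounded.

*Time dependence.* Let $\Lambda$ be an integer. Traverse each segment as $x=\frac12[1+\tanh(t/t_0)]$, with $|t|\le\Lambda t_0$ and $t_0=C\Lambda/G$. We use the standard superadiabatic expansion [20], $u_k=a_ku_0+\chi_k$, where for $k\ge1$
$$
\chi_k=i\mathcal R\dot u_{k-1},\qquad a_k=\int_{-\infty}^t(\dot u_0,\chi_k)\,dt' .
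$$
Then $(u_0,\dot u_k)=0$, and $u=\sum_{k=0}^\Lambda u_k$ satisfies $i\dot u-(H_K-E_0)u=i\dot u_\Lambda$.

Measure $\chi_k$ and $\dot u_k$ by the supremum of $e^{2|{\rm Re}\,t|/t_0}\|S\,\cdot\,\|$ on a strip. Start from $|{\rm Im}\,t|\le t_0$, where $\dot u_0$ has norm at most $C/t_0$, and narrow the strip by $t_0/2\Lambda$ at each order. By Cauchy's estimate, each order gains a factor $C\Lambda/(Gt_0)$. Our choice of $t_0$ makes this at most $1/e$.

The integrated remainder is then at most $C\Lambda e^{-\Lambda}$. At both ends of the segment, $u$ is within $Ce^{-\Lambda}$ of a multiple of the endpoint ground state, and the initial multiple is one. Since $\|Su\|\le C$, removing the truncation adds an error at most $CNe^{-\beta\sqrt K}$ per unit time.

Choose $K=(\Lambda/\beta)^2$ and $\Lambda=\lceil C\ln(N/\varepsilon)\rceil$. The errors of all segments and all steps then sum to an angle below $\varepsilon/2$. By (18) and (4), step $j$ lasts at most $C\Lambda^6(j+1)^{1/4}$. For the sweep, take $g=2\ln(CN/\varepsilon)$ and $T=CgN\ln N/\varepsilon$ in Theorem 1, which contributes at most $\varepsilon/2$. Adding the durations proves Theorem 2.

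**Speed limit for the plug ramp.** We show that $\langle U\rangle$ must change by an amount of order $N$, at a rate at most of order $V_0$.

In $\Psi_N$, the variable $|z|^2/N$ has mean one and, by (13), probability density at most one. Among such densities, the uniform one on $[\frac12,\frac32]$ minimizes the mean of any convex function. Hence $\langle U\rangle/N\ge e^{-2}\sinh1-o(1)$ in $\Psi_N$.

Now take the Fock state with two atoms in each orbital $\ell\pm1,\ldots,\ell\pm\lfloor N/4\rfloor$ and the rest in orbital $\ell$. It has $\langle U\rangle/N=2e^{-2}\sinh\frac12+o(1)$, and $\langle h\rangle\le6N$ because $\sum_kw_{mk}=4$. At the last time when $\alpha=\alpha_0V_0$, comparison with this trial state shows that the evolving state has
$$
\langle U\rangle/N\le2e^{-2}\sinh\tfrac12+7/\alpha_0+o(1).
$$
The two constants differ by more than $0.017$, and $0\le U\le N$. For large $\alpha_0$, the mean $\langle U\rangle$ must therefore still grow by at least $N/100$. During this stage, comparison with $\Psi_N$ gives $\langle h\rangle\le(\alpha_0+1)N$.

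In the LLL, $U=\sum_ix^{m_i+1}$ with $(1-x)/2=\lambda=1/(N+1)$. Acting on a pair with total angular momentum $M$ and relative angular momentum zero, it produces even relative angular momentum $l$ with amplitude at most
$$
2\binom Ml^{1/2}\lambda^l(1-\lambda)^{M-l}\le2N^{-l/2}.
$$
If $h_l$ counts pairs with relative angular momentum $l$, it follows that
$$
\Big|\frac{d\langle U\rangle}{dt}\Big|\le4V_0\langle h\rangle^{1/2}\sum_{l=2,4,\ldots}N^{-l/2}\langle h_l\rangle^{1/2}.
$$
For $l\ge4$ we use $h_l\le N^2$. For $l=2$, integrate the normal-ordered product $:\!n_wn_{w'}\!:$ over all positions and directions with $|w-w'|=1$. The result is a positive combination of the $h_l$ that includes $h_2$. Cauchy–Schwarz gives
$$
2\langle:\!n_wn_{w'}\!:\rangle\le\langle n_w^2+n_w+n_{w'}^2+n_{w'}\rangle,
$$
so $h_2\le C(N+h)$. The rate is thus at most $CV_0$, which proves Theorem 3.

## References

1. M. Roncaglia, M. Rizzi and J. Dalibard, arXiv:1101.5593.
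2. R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).
3. M. Popp, B. Paredes and J. I. Cirac, Phys. Rev. A **70**, 053612 (2004); B. Andrade *et al.*, Phys. Rev. A **103**, 063325 (2021).
4. A. Tabarelli de Fatis, C. Weitenberg, A. Schnell, A. Eckardt and I. Carusotto, arXiv:2606.15951.
5. E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).
6. N. Yonezawa, A. Tanaka and T. Cheon, arXiv:1304.5041.
7. W. Kao *et al.*, Science **371**, 296 (2021); Y. Zeng *et al.*, arXiv:2602.17657.
8. A. Bastianello *et al.*, arXiv:2602.17656.
9. E. A. Yuzbashyan, Ann. Phys. **392**, 323 (2018); P. R. Pasnoori, arXiv:2510.14764.
10. F. Grusdt, F. Letscher, M. Hafezi and M. Fleischhauer, Phys. Rev. Lett. **113**, 155301 (2014); S. Dutta and E. J. Mueller, Phys. Rev. A **97**, 033825 (2018).
11. M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).
12. B. A. Bernevig and F. D. M. Haldane, Phys. Rev. Lett. **100**, 246802 (2008).
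13. OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854; Q. Gao, arXiv:2610.12700.
14. X.-G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992).
15. D. Zeilberger and D. M. Bressoud, Discrete Math. **54**, 201 (1985); I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Sec. VI.9.
16. E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Secs. 5.61–5.64.
17. M. L. Mehta, *Random Matrices*, 3rd ed., Ch. 17.
18. E. Kostlan, Linear Algebra Appl. **162–164**, 385 (1992).
19. J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
20. G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).
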